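# The Bercu–Nourdin–Taqqu almost sure central limit theorem from the Poincaré inequality alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercu, Nourdin and Taqqu gave a criterion, in terms of contractions of kernels, for a sequence of multiple Wiener–Itô integrals to satisfy the almost sure central limit theorem. The known proofs combine the Ibragimov–Lifshits criterion, a Malliavin–Stein normal approximation bound and the product formula for multiple integrals. We give a short proof that uses none of these. It needs only the defining properties of multiple integrals and the Gaussian Poincaré inequality in $\mathbb R^d$. The same argument applies to any limit law, and its $L^p$ version weakens both summability hypotheses.

## 1. Introduction

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$, and let $I_q$ be the multiple Wiener–Itô integral of order $q$. Fix an orthonormal basis $(e_i)$ of $\mathfrak H$. A kernel $f\in\mathfrak H^{\odot q}$ is then a symmetric square-summable array $f(i_1,\dots,i_q)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of arrays of any shape. The contraction of order $r$ of $f,g\in\mathfrak H^{\odot q}$ is the array
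$$
(f\otimes_r g)(\mathbf j,\mathbf k)=\sum_{\mathbf i}f(\mathbf j,\mathbf i)\,g(\mathbf k,\mathbf i),
$$
where $\mathbf i$ runs over $r$-tuples and $\mathbf j,\mathbf k$ are $(q-r)$-tuples. Thus $f\otimes_q g=\langle f,g\rangle$ and $|f\otimes_r g|\le |f|\,|g|$. Let $N$ be a standard normal variable.

**Theorem 1** (Bercu, Nourdin and Taqqu [1, Theorem 3.2]). *Fix $q\ge2$. Let $G_n=I_q(f_n)$ with $f_n\in\mathfrak H^{\odot q}$ and $E G_n^2=1$, and suppose that $G_n\to N$ in law. Assume that*
$$
\sum_{n\ge2}\frac1{n\log^2n}\sum_{k=1}^n\frac{|f_k\otimes_r f_k|}{k}<\infty\qquad(r=1,\dots,q-1),\tag{A1}
$$
$$
\sum_{n\ge2}\frac1{n\log^3n}\sum_{k,l=1}^n\frac{|\langle f_k,f_l\rangle|}{kl}<\infty.\tag{A2}
$$
*Then, almost surely, for all bounded continuous $\varphi:\mathbb R\to\mathbb R$,*
$$
\frac1{\log n}\sum_{k=1}^n\frac{\varphi(G_k)}k\longrightarrow E\varphi(N).
$$

### Previous proofs

We know of three proofs. Each verifies the characteristic function criterion of Ibragimov and Lifshits [6]. That criterion compares $e^{itG_k}$ with the limiting value $e^{-t^2/2}$, so each proof also needs a rate of normal approximation.

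* The original proof [1] applies the Malliavin–Stein bound of Nourdin and Peccati [7] to $G_k$ and to $(G_k-G_l)/\sqrt2$. It evaluates the resulting expressions by the product formula.
* The journal version [2, Corollary 3.6] uses the second order Poincaré inequality and a contraction estimate of Nourdin, Peccati and Reinert [8], together with the equivalence of $L^p$ norms on finite sums of chaoses.
* Azmoodeh and Nourdin [3] deduce Theorem 1 from a criterion for general limit laws. They use the Malliavin–Stein bound, a covariance inequality of Nourdin, Nualart and Peccati [9], and a formula of Nourdin and Rosiński [10] for $\operatorname{Cov}(G_k^2,G_l^2)$.

Recently, Bourguin, Tudor and Zurcher [4, Corollary 1.5] proved a covariance inequality for Lipschitz functions of multiple integrals, which implies Lemma 2 below. Their proof uses Gaussian interpolation, Malliavin integration by parts and the product formula.

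### What is new

Our main contribution is the proof of Theorem 1 in Section 3. It removes the three tools shared by the earlier proofs.

1. **Normal approximation.** We centre the logarithmic average at its own mean and apply the Poincaré inequality to the whole average. The mean converges by hypothesis, and no rate is needed.
2. **The product formula.** The contractions come out of the same Poincaré inequality, applied repeatedly. Only ordinary derivatives in $\mathbb R^d$ occur.
3. **The Ibragimov–Lifshits criterion.** The cubes of the centred averages almost surely form a sequence of bounded variation. This gives convergence without characteristic functions or subsequences.

Section 4, which is not needed for Theorem 1, shows that the method proves a stronger statement.

Several of the ideas have precedents. Centring at the mean and estimating by first derivatives is used for stochastic PDEs, through the Clark–Ocone formula, in [5] and in work cited there. Variance inequalities are applied to almost sure limit theorems for dynamical systems in [11]. Iterating a Poincaré inequality on a polynomial is a known device in concentration of measure [12]. Lemma 3 is a logarithmic form of the fact behind the Davenport–Erdős–LeVeque theorem [13], and cubing is borrowed from a familiar proof of a variant of Barbălat's lemma [14]. Inequality (2) is also used in [1], and we include its one-line proof.

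## 2. The three facts used

Multiple integrals are determined by linearity, by $I_m(h^{\otimes m})=H_m(X(h))$ for $|h|=1$, where $H_m$ is the monic Hermite polynomial, and by the **isometry**
$$
E[I_m(u)I_{m'}(v)]=\begin{cases}m!\,\langle u,v\rangle,&m=m',\\0,&m\ne m'.\end{cases}\tag{I}
$$
Here $m,m'\ge0$ and $I_0(c)=c$.

When $\mathfrak H=\mathbb R^d$, the variable $I_m(u)$ is a polynomial of degree at most $m$ in the independent standard normal variables $X(e_1),\dots,X(e_d)$. For $m\ge1$, its **partial derivatives** are
$$
\partial_i I_m(u)=m\,I_{m-1}\big(u(i,\cdot)\big).\tag{D}
$$
Indeed, for $u=h^{\otimes m}$ this is $H_m'=mH_{m-1}$, and these tensors span the symmetric tensors.

The **Gaussian Poincaré inequality** [15, Theorem 3.20] states that $\operatorname{Var}U\le E|\nabla U|^2$ for a square-integrable $C^1$ function $U$ of a standard normal vector in $\mathbb R^d$. If $U$ is array-valued, let $\nabla U$ be the array of all first partial derivatives of its entries, and put $\|U\|_s=(E|U|^s)^{1/s}$. Summing over the entries gives
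$$
\|U-EU\|_2\le\|\nabla U\|_2.\tag{P}
$$

## 3. Proof of Theorem 1

Put $C_q=4^q(q!)^2$ and $h_n=\sum_{k=1}^n 1/k$.

**Lemma 1.** *Let $\mathfrak H=\mathbb R^d$, $F=I_q(f)$ and $G=I_q(g)$. Then*
$$
\|\langle\nabla F,\nabla G\rangle\|_2\le C_q\sum_{r=1}^q|f\otimes_r g|.
$$

*Proof.* For $a,b\ge0$, define the array
$$
U_{a,b}(\mathbf j;\mathbf k)=\sum_{i=1}^d(\partial_{\mathbf j}\partial_iF)(\partial_{\mathbf k}\partial_iG),
$$
where $\mathbf j$ is an $a$-tuple, $\mathbf k$ is a $b$-tuple and $\partial_{\mathbf j}=\partial_{j_1}\cdots\partial_{j_a}$. Then $U_{0,0}=\langle\nabla F,\nabla G\rangle$, and $U_{a,b}=0$ if $a\ge q$ or $b\ge q$. By Leibniz's rule,
$$
\partial_mU_{a,b}(\mathbf j;\mathbf k)=U_{a+1,b}(m,\mathbf j;\mathbf k)+U_{a,b+1}(\mathbf j;m,\mathbf k),
$$
so (P) gives
$$
\|U_{a,b}\|_2\le|EU_{a,b}|+\|U_{a+1,b}\|_2+\|U_{a,b+1}\|_2.\tag{1}
$$
Let $a,b<q$. By (D), $\partial_{\mathbf j}\partial_iF=\frac{q!}{(q-a-1)!}\,I_{q-a-1}(f(\mathbf j,i,\cdot))$, and similarly for $G$. Hence, by (I),
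$$
EU_{a,b}=0\quad(a\ne b),\qquad EU_{a,a}=\frac{(q!)^2}{(q-a-1)!}\;f\otimes_{q-a}g.
$$
Iterate (1) from $(0,0)$ until the remaining arrays vanish. The term $|EU_{a,a}|$ appears once for each increasing lattice path from $(0,0)$ to $(a,a)$, so at most $4^a$ times. ∎

**Lemma 2.** *Let $\mathfrak H$ be arbitrary, $G_k=I_q(f_k)$ and $w_k\ge0$. Let $\varphi$ be a $C^1$ function with $|\varphi'|\le L$. Then $S=\sum_{k=1}^nw_k\varphi(G_k)$ satisfies*
$$
\operatorname{Var}S\le C_qL^2\sum_{k,l=1}^nw_kw_l\sum_{r=1}^q|f_k\otimes_r f_l|.
$$

*Proof.* Both sides are continuous in $(f_1,\dots,f_n)$, by (I), the Lipschitz property of $\varphi$ and the bound $|f\otimes_rg|\le|f|\,|g|$. Truncating the arrays, we may therefore assume that $\mathfrak H=\mathbb R^d$. By (P),
$$
\operatorname{Var}S\le E\Big|\sum_kw_k\varphi'(G_k)\nabla G_k\Big|^2\le L^2\sum_{k,l}w_kw_l\,E|\langle\nabla G_k,\nabla G_l\rangle|.
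$$
Now apply Lemma 1. ∎

**Lemma 3.** *Let $x_k\in[-1,1]$ and $t_n=h_n^{-1}\sum_{k=1}^nx_k/k$. If $\sum_n t_n^2/(nh_n)<\infty$, then $t_n\to0$.*

*Proof.* We have $|t_n-t_{n-1}|=|x_n-t_{n-1}|/(nh_n)\le2/(nh_n)$. Therefore
$$
|t_n^3-t_{n-1}^3|=|t_n-t_{n-1}|\,(t_n^2+t_nt_{n-1}+t_{n-1}^2)\le\frac{3(t_n^2+t_{n-1}^2)}{nh_n}.
$$
The right side is summable, by the hypothesis and because $nh_n$ increases. So $t_n^3$ converges, and hence so does $t_n$. The limit is $0$, since $\sum_n1/(nh_n)=\infty$. ∎

**Proof of Theorem 1.** For $1\le r<q$, regard $f_k$ and $f_l$ as matrices $A$ and $B$, with rows indexed by $(q-r)$-tuples and columns by $r$-tuples. By Cauchy–Schwarz,
$$
|f_k\otimes_rf_l|^2=|AB^{\mathsf T}|^2=\langle A^{\mathsf T}A,B^{\mathsf T}B\rangle\le|f_k\otimes_{q-r}f_k|\,|f_l\otimes_{q-r}f_l|.\tag{2}
$$
With $\alpha_k=\sum_{r=1}^{q-1}|f_k\otimes_rf_k|$, it follows that
$$
\sum_{r=1}^q|f_k\otimes_rf_l|\le\frac{\alpha_k+\alpha_l}2+|\langle f_k,f_l\rangle|.
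$$

Fix a $C^1$ function $\varphi:\mathbb R\to[0,1]$ with $|\varphi'|\le L$, and set
$$
T_n=\frac1{h_n}\sum_{k=1}^n\frac{\varphi(G_k)-E\varphi(G_k)}k.
$$
Apply Lemma 2 with the weights $w_k=1/(kh_n)$, whose sum is $1$:
$$
ET_n^2\le C_qL^2\left(\frac1{h_n}\sum_{k=1}^n\frac{\alpha_k}k+\frac1{h_n^2}\sum_{k,l=1}^n\frac{|\langle f_k,f_l\rangle|}{kl}\right).
$$
Since $h_n\ge\log n$, conditions (A1) and (A2) give $E\sum_nT_n^2/(nh_n)<\infty$. The series is therefore finite almost surely, and Lemma 3 gives $T_n\to0$ almost surely.

By hypothesis $E\varphi(G_k)\to E\varphi(N)$, so the logarithmic averages of these numbers have the same limit. Thus the probability measures $\mu_n=h_n^{-1}\sum_{k=1}^n k^{-1}\delta_{G_k}$ satisfy
$$
\int\varphi\,d\mu_n\longrightarrow E\varphi(N)\quad\text{almost surely}.\tag{3}
$$

For each pair of rationals $u<v$, choose a smooth $\varphi$ with $\mathbf 1_{(-\infty,u]}\le\varphi\le\mathbf 1_{(-\infty,v]}$. Outside a single null set, (3) holds for all these countably many functions. There the distribution function of $\mu_n$ converges pointwise to that of $N$, so $\mu_n$ converges weakly to the law of $N$. Since $h_n/\log n\to1$, the theorem follows. ∎

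## 4. A stronger statement by the same method

The proof did not use the normalization of $G_n$ or the normality of the limit. It also works with higher moments in place of the variance.

**Theorem 2.** *Fix $q\ge1$, and let $G_n=I_q(f_n)$, with $f_n\in\mathfrak H^{\odot q}$, converge in law to a random variable $G_\infty$. Suppose that, for some integer $p\ge1$,*
$$
\sum_{n\ge2}\frac1{n\log^3n}\sum_{k,l=1}^n\frac{|f_k\otimes_rf_l|^p}{kl}<\infty\qquad(r=1,\dots,q).\tag{4}
$$
*Then, almost surely, $\frac1{\log n}\sum_{k=1}^n\varphi(G_k)/k\to E\varphi(G_\infty)$ for all bounded continuous $\varphi$.*

*In particular, Theorem 1 remains true if $|f_k\otimes_rf_k|$ in (A1) and $|\langle f_k,f_l\rangle|$ in (A2) are replaced by their $p$-th powers.*

*Proof.* Pisier's inequality [16, Theorem 2.2] gives
$$
\|U-EU\|_{2p}\le\frac\pi2\Big\|\sum_iY_i\,\partial_iU\Big\|_{2p}
$$
for an array-valued $C^1$ function $U$ of a standard normal vector, with $U$ and $\nabla U$ of polynomial growth. Here $Y$ is an independent standard normal vector. For a fixed matrix $M$, the triangle inequality in $L^p$, applied to $\sum_j(MY)_j^2$, gives $\|MY\|_{2p}\le\|N\|_{2p}|M|$. Hence
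$$
\|U-EU\|_{2p}\le K\|\nabla U\|_{2p},\qquad K=\tfrac\pi2\|N\|_{2p}\ge1.\tag{5}
$$
With (5) in place of (P), the proof of Lemma 1 gives the same bound for the $L^{2p}$ norm, with constant $K^{2q}C_q$.

Let $S$ be as in Lemma 2, with $0\le\varphi\le1$ and $\sum_kw_k=1$. In finite dimension, (5), Jensen's inequality and this version of Lemma 1 give
$$
\begin{aligned}
E|S-ES|^{2p}&\le(KL)^{2p}\,E\Big(\sum_{k,l}w_kw_l|\langle\nabla G_k,\nabla G_l\rangle|\Big)^p\\
&\le(KL)^{2p}\sum_{k,l}w_kw_l\,E|\langle\nabla G_k,\nabla G_l\rangle|^p\\
&\le C_{p,q}L^{2p}\sum_{k,l}w_kw_l\sum_{r=1}^q|f_k\otimes_rf_l|^p.
\end{aligned}
$$
The constant does not depend on the dimension. Since $\varphi$ is bounded and Lipschitz, the resulting bound passes to general $\mathfrak H$ by truncation. By (4), $\sum_nT_n^{2p}/(nh_n)$ has finite expectation, so it is finite almost surely.

As in Lemma 3,
$$
|T_n^{2p+1}-T_{n-1}^{2p+1}|\le\frac{2(2p+1)\,(T_n^{2p}+T_{n-1}^{2p})}{nh_n},
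$$
and therefore $T_n\to0$ almost surely. We conclude as in Theorem 1, working at the continuity points of the distribution function of $G_\infty$.

For the last assertion, (2) gives
$$
|f_k\otimes_rf_l|^p\le\tfrac12\big(|f_k\otimes_{q-r}f_k|^p+|f_l\otimes_{q-r}f_l|^p\big)\qquad(1\le r<q).
$$
So the $p$-th power versions of (A1) and (A2) imply (4). ∎

For example, suppose that the norms $|f_k\otimes_rf_k|$, $1\le r<q$, are of exact order $(\log\log k)^{-\varepsilon}$. Then (A1) requires $\varepsilon>1$, whereas its $p$-th power version holds whenever $p\varepsilon>1$, so every $\varepsilon>0$ is allowed. Also, unlike the criterion for general limit laws in [3], Theorem 2 assumes no rate for the convergence of $G_n$ in law.

**Remark.** Convergence in law is a hypothesis of the theorem in [1], and [2] assumes the equivalent Nualart–Peccati contraction condition. In [3] the theorem is quoted without it. That variant follows from Section 3 if one adds the bound $|E\varphi(G_k)-E\varphi(N)|\le c_qL\alpha_k$ from [7]. Indeed, for $x_k=E\varphi(G_k)-E\varphi(N)$ it gives $t_n^2\le|t_n|\le c_qLh_n^{-1}\sum_{k\le n}\alpha_k/k$. Then (A1) and Lemma 3 give $t_n\to0$, which is all that (3) requires. Theorems 1 and 2 do not use this bound.
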